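\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\suc}{\operatorname{suc}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\seb}{\operatorname{sb}}
\newcommand{\psb}{\operatorname{psb}}
\newcommand{\CWT}{\operatorname{CWT}}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cI}{\mathscr I}
\newcommand{\cJ}{\mathscr J}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bfx}{\mathbf x}

\begin{document}

\title{Nice and ultra systems from one chain of trees}
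\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah introduced systems of countable well-founded trees whose fronts carry $Q$-points with no $P$-point as a quotient. He obtained nice systems from CH and ultra systems from $\diamondsuit_{\aleph_1}$. We give a short, self-contained proof of both theorems, using one recursion with a single kind of step. One clause of the original definition has to be corrected: we show that it cannot be satisfied as printed, and we prove it in the form used in the original arguments.
\end{abstract}

\maketitle

\section{Introduction}

A non-principal ultrafilter on a countable set is a \emph{$P$-point} if it contains a pseudo-intersection of each of its countable subfamilies. It is a \emph{$Q$-point} if every finite-to-one function is one-to-one on one of its members. Many countable support iterations preserve $P$-points \cite[Ch.~VI]{Sh98}, and this is the usual way to obtain ultrafilters of small character.

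Shelah \cite{Sh} looked for other ultrafilters with such a theory, with a view to Nyikos's question of whether there can be an ultrafilter of character $\aleph_1$ but no $P$-point. His candidates live on the fronts of a directed system of well-founded trees, and they have no $P$-point as a quotient. Ultrafilters with this last property had been constructed from CH by Mathias \cite{Ma} and Pitt \cite{Pi}; the object of interest here is the whole system. The main results of \cite{Sh}, Theorems 3.7 and 3.9 there, say that CH yields a \emph{nice} system and that $\diamondsuit_{\aleph_1}$ yields an \emph{ultra} one. We prove them as Theorems \ref{nice} and \ref{ultra} below.

The original proof builds an increasing chain of countable systems, with separate extension lemmas for the various demands. Balderas, Chodounsk\'y and Guzm\'an \cite{BCG} gave another presentation, in which the ultrafilter is added by forcing with abstract trees that are not placed in a common partial order. In both treatments, comparing two trees involves discarding finitely many successors at every node. Our proof is simpler in the following respects.

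\begin{enumerate}[(A)]
\item We construct only a sequence of trees $\langle T_\alpha:\alpha<\omega_1\rangle$, and every step is the same: diagonalize, prune, group. The system is defined afterwards from the trees lying below the sequence.
\item Nodes are open sets and incompatibility is disjointness. One finiteness condition on these sets replaces the theory of extensions of systems.
\item Trees are compared through final segments of branches, and exceptions are allowed only at the root. Exhaustive subtrees and almost fronts therefore never enter the recursion. Fatness comes out as a consequence, and goodness holds for all dense sets, open or not.
\item Colourings are canonized by a greedy choice, without induction on depth.
\end{enumerate}

Several ingredients are inherited. The diagonalization, the use of $\diamondsuit_{\aleph_1}$ to guide it, and the canonical form of a colouring come from \cite[3.3, 3.9, 3.5]{Sh}; the last is a relative of the Pudl\'ak--R\"odl theorem \cite{PR}. Our comparison of trees is a stricter variant of the orders in \cite{Sh} and \cite{BCG}, and grouping the successors of the root appears in \cite{BCG}. The finiteness condition is akin to \cite[3.4]{Sh}, and we maintain it much as local compactness is maintained in Ostaszewski's construction \cite{Os}. No result of these papers is used.

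Section 2 recalls the definitions and Section 3 contains the proof. Section 4 justifies the following remark. We do not treat the forcing results of \cite[\S4]{Sh}.

\begin{remark}\label{correction}
The definition of \emph{large} in \cite[2.15]{Sh} asks that a colouring of the leaves of $B$ be described by a front of a positive subtree of $B$. Read literally, this contradicts clause (c) of \cite[3.7]{Sh}, so that no nice system would exist (Proposition \ref{printed}). The front has to be allowed to lie in a later tree of the system, as it does in Lemma 3.5(2) and in the proof of Proposition 3.10 of \cite{Sh}. We make this change, keeping the positive subtree and requiring the later tree to have the same leaves. All other demands are as in \cite{Sh}.
\end{remark}

\section{Systems of well-founded trees}

\begin{notation}
Let $(M,\le)$ be a partial order. Two elements are \emph{incompatible} if they have no common upper bound. ``Above'' and ``below'' allow equality. For $B\subseteq M$ we put $B_{\ge\nu}=\{\eta\in B:\eta\ge\nu\}$. We write $\suc_B(\nu)$ for the set of immediate successors of $\nu$ in $B$, and $\max(B)$ for the set of \emph{leaves}, that is, maximal elements. A \emph{branch} of $B$ is a maximal chain. A \emph{front} of $B$ is an antichain in $B$ meeting every branch.
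\end{notation}

\begin{definition}\label{trees}
\begin{enumerate}
\item A \emph{tree} is a countable $B\subseteq M$ with a least element $\rt(B)$ and no infinite chain, in which incomparable nodes are incompatible in $M$ and every node other than a leaf has infinitely many successors. We put $L(B)=\suc_B(\rt(B))$.
\item $\CWT(M)$ is the set of trees $B$ such that, for every $\nu\in B\setminus\max(B)$:
\begin{itemize}
\item[$(\dagger)_\nu$] if $F\subseteq M$ is finite and has no member below $\nu$, then infinitely many members of $\suc_B(\nu)$ are incompatible with all members of $F$.
\end{itemize}
\item A \emph{pruning} of a tree $B$ is a non-empty downward closed subset of $B$ in which every node that is not a leaf of $B$ keeps infinitely many successors. It is \emph{exhaustive} if each of its nodes loses only finitely many successors, and \emph{positive} if it belongs to $\CWT(M)$. These two kinds of pruning form the sets $\seb(B)$ and $\psb(B)$.
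\item An antichain $Y\subseteq M$ is an \emph{almost front} of $B$ if it meets every branch of some member of $\seb(B)$.
\item For $B,C\in\CWT(M)$ with the same root, $B\le^*C$ means that for some $C'\in\seb(C)$ we have $B\cap C'\in\psb(B)$, and all almost fronts of $B\cap C'$ are almost fronts of $C$.
\item A function $c$ is \emph{canonical on $B$}, via a front $W$ of $B$, if two leaves of $B$ have the same value under $c$ exactly when they lie above the same member of $W$. We call the values \emph{colours}.
\end{enumerate}
\end{definition}

\begin{observation}\label{easy}
Let $B$ be a tree and $W$ a front of $B$.
\begin{enumerate}
\item If $B'$ is a pruning of $B$, then its branches are branches of $B$, so $W\cap B'$ is a front of $B'$. If also $B''\in\seb(B)$, then $B'\cap B''\in\seb(B')$; in particular $B'$ and $B''$ share a leaf.
\item If $\nu\in B$ is strictly below a member of $W$, then infinitely many members of $W$ lie above $\nu$. In particular, $W$ is infinite unless $W=\{\rt(B)\}$.
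\end{enumerate}
\end{observation}

\begin{proof}
Part (1) is immediate from the definitions. In (2), no member of $W$ is below $\nu$, so there is one above each successor of $\nu$.
\end{proof}

\begin{definition}
A \emph{system} $\bfx$ consists of:
\begin{enumerate}[(a)]
\item a partial order $M$ with a least element $\rt$; we put $M^-=M\setminus\{\rt\}$;
\item for each $\eta\in M$, a set $\cA_\eta\subseteq\CWT(M)$ of trees with root $\eta$, such that $\{\eta\}\in\cA_\eta$, and $B_{\ge\nu}\in\cA_\nu$ whenever $\nu\in B\in\cA_\eta$;
\item a directed partial order $\le_\bfx$ on $\cB=\cA_{\rt}\setminus\{\{\rt\}\}$ that is contained in $\le^*$.
\end{enumerate}
If $Y$ is an almost front of a member of $\cB$, then $D_Y$ consists of the sets $Z\subseteq Y$ such that $Y\cap B'\subseteq Z$ for some $B'\in\seb(B)$, where $B\in\cB$ and $Y$ is an almost front of $B$.
\end{definition}

\begin{definition}\label{defnice}
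A system is \emph{nice} if the following hold.
\begin{enumerate}[(a)]
\item $\cA_\eta\ne\{\{\eta\}\}$ for all $\eta\in M$, and countable subsets of $\cB$ have upper bounds.
\item If $Y\ne\{\rt\}$ is a front of a member of $\cB$, then $D_Y$ is a non-principal ultrafilter and a $Q$-point.
\item For each $B\in\cB$ there is $C\ge_\bfx B$ such that $L(C)\cap B=\emptyset$ and every member of $L(C)$ is below infinitely many members of $L(B)$.
\item The system is
\begin{itemize}
\item \emph{fat}: if $B\in\cB$ and $B'\in\seb(B)$, then $B\le_\bfx B''$ for some $B''\in\seb(B')\cap\cB$;
\item \emph{big}: if $B\in\cB$ and $c:\max(B)\to2$, then $c$ is constant on $\max(B')$ for some $B'\in\psb(B)\cap\cB$ with $B\le_\bfx B'$;
\item \emph{large}: if $B\in\cB$ and $c$ is a function on $\max(B)$, then there are $B'\in\psb(B)\cap\cB$ and $C\in\cB$ such that $B\le_\bfx B'\le_\bfx C$, $\max(C)=\max(B')$, and $c$ is canonical on $C$;
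\item \emph{full}: if $\eta\in M^-$ and $B\in\cA_\eta$, then $\psb(B)\subseteq\cA_\eta$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{definition}
Let $\cA=\bigcup_{\eta\in M^-}\cA_\eta$. A set $\cI\subseteq\cA$ is \emph{open} if $\seb(B)\cap\cA\subseteq\cI$ for all $B\in\cI$. It is \emph{dense} if for every $B\in\cB$ there is $C\ge_\bfx B$ with the following property: for each finite $F\subseteq M^-$, some $\nu\in L(C)$ is incompatible with all members of $F$ and satisfies $C_{\ge\nu}\in\cI$.

A nice system is \emph{ultra} if it is also \emph{good}: for every dense open $\cI$ and every $B\in\cB$, there is $C\ge_\bfx B$ such that $C_{\ge\nu}\in\cI$ for all but finitely many $\nu\in L(C)$.
\end{definition}

\section{Building the systems}

Let $\Omega={}^\omega\omega$ be the Baire space, and let $M_0=\{[s]:s\in{}^{<\omega}\omega\}$ be its usual base. Put $\Lambda=\{[\langle n\rangle]:n<\omega\}$, and $S([s])=\{[s^\frown\langle n\rangle]:n<\omega\}$ for $s\ne\emptyset$.

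\begin{definition}
A \emph{frame} is a family $M\supseteq M_0$ of non-empty open subsets of $\Omega$, together with an extension of $S$ that assigns to each $\nu\in M^-=M\setminus\{\Omega\}$ an infinite partition $S(\nu)\subseteq M$ of $\nu$, such that:
\begin{itemize}
\item[$(*)$] if $\rho,\nu\in M^-$ and $\rho\not\supseteq\nu$, then $\rho$ meets only finitely many members of $S(\nu)$.
\end{itemize}
We order $M$ by reverse inclusion.
\end{definition}

Thus $\Omega$ is the least element of a frame, and two nodes are incompatible exactly when they are disjoint. In particular, a tree remains a tree when the frame is enlarged. Note that $M_0$ is a frame.

\begin{definition}
A tree $B$ in a frame $M$ is \emph{regular} if $\max(B)\subseteq\Lambda$ and $\suc_B(\nu)\subseteq S(\nu)$ for all $\nu\in B\setminus\{\Omega\}$. The regular trees with root $\Omega$ form the set $\bbT(M)$, and the other regular trees are called \emph{cones}. The \emph{cones of} $B\in\bbT(M)$ are the trees $B_{\ge\nu}$ with $\nu\in L(B)$. Deleting finitely many of them leaves a \emph{tail} of $B$.

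A \emph{path} of a regular tree is a branch with $\Omega$ omitted. A regular tree $C$ \emph{refines} $B\in\bbT(M)$ if every path of $C$ has a path of $B$ as a final segment. For $B,C\in\bbT(M)$ we write $B\preceq C$ if some tail of $C$ refines $B$, and $B\prec C$ if in addition $C\not\preceq B$.
\end{definition}

Every pruning of $B\in\bbT(M)$ is regular and refines $B$.

\begin{lemma}\label{refine}
\begin{enumerate}
\item On $\bbT(M)$, refinement is a partial order and $\preceq$ is transitive.
\item If $C\in\bbT(M)$ refines $B$, then $B\cap C$ is a pruning of $B$, it is refined by $C$, and it has the same leaves as $C$. Each of its nodes other than $\Omega$ has the same successors in $B\cap C$ as in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Refinement is clearly transitive. It is antisymmetric because a path of a tree is determined by its leaf. Suppose that a tail $C'$ of $C$ refines $B$, and that a tail $E'$ of $E$ refines $C$. Delete from $E'$ the finitely many cones containing a member of $L(C)\setminus L(C')$. What remains refines $C'$, and hence $B$.

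(2) Let $p$ be a path of $C$, ending with the path $q$ of $B$. The nodes of $B\setminus\{\Omega\}$ below the leaf of $p$ are exactly those of $q$, so $p\cap B=q$. Hence $B\cap C$ consists of $\Omega$ and these paths $q$. Once a path of $C$ enters $B$ it follows a path of $B$, which gives the statement about successors. Finally, $\Omega$ keeps infinitely many successors, since every cone of $C$ contains a member of $L(B)$.
\end{proof}

\begin{lemma}\label{canon}
Every function $c$ on the leaves of a tree $B$ is canonical on some pruning of $B$.
\end{lemma}

\begin{proof}
Say that $\nu\in B$ \emph{admits} the colour $k$ if all leaves of some pruning of $B_{\ge\nu}$ have colour $k$. Call $\nu$ \emph{mixed} if it admits no colour. If the root is not mixed we are done, with $W=\{\rt(B)\}$, so assume that it is. A mixed node is not a leaf. Moreover, any one colour is admitted by only finitely many of its successors, since otherwise the node itself would admit that colour.

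Starting from the root, we build the pruning in $\omega$ steps. Each step serves a mixed node $\nu$ that is already present, and each such node is served infinitely often. To serve $\nu$, add a new successor $\varrho$ of $\nu$ that admits none of the finitely many colours used so far. If $\varrho$ is not mixed, choose a colour $k$ that it admits and declare $k$ used. Then put $\varrho$ into $W$, and add a pruning of $B_{\ge\varrho}$ whose leaves all have colour $k$.

The result is a pruning of $B$. Each of its branches meets $W$ exactly at its first node that is not mixed, and different members of $W$ have received different colours. So $c$ is canonical on it via $W$.
\end{proof}

For the rest of this section assume CH. Fix a list $\langle c_\alpha:0<\alpha<\omega_1\rangle$ in which every function $\Lambda\to\omega$ occurs uncountably often. Fix also a sequence of sets $\langle\cJ_\alpha:\alpha<\omega_1\rangle$; it is arbitrary until Theorem \ref{ultra}.

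Suppose that $0<\alpha\le\omega_1$ and that we have increasing frames $M_\beta$ and trees $T_\beta\in\bbT(M_\beta)$ for $\beta<\alpha$. The union $M_{<\alpha}$ of these frames is a frame. Call a set $\cJ$ \emph{$\alpha$-rich} if, for all finite $u\subseteq\alpha$ and $F\subseteq M_{<\alpha}^-$, it contains a cone in $M_{<\alpha}$ that refines $T_\beta$ for all $\beta\in u$ and whose root is disjoint from all members of $F$.

\begin{lemma}\label{chain}
There are increasing countable frames $M_\alpha$ and trees $T_\alpha\in\bbT(M_\alpha)$, for $\alpha<\omega_1$, such that:
\begin{enumerate}[\rm(i)]
\item each member of $M_\alpha^-$ meets only finitely many members of $L(T_\alpha)$;
\item if $\beta<\alpha$, then $T_\beta\preceq T_\alpha$ and $L(T_\alpha)\cap M_\beta=\emptyset$;
\item if $\alpha>0$, then $c_\alpha$ is canonical on $T_\alpha$;
\item if $\alpha>0$ and $\cJ_\alpha$ is $\alpha$-rich, then there is $R_\alpha\in\bbT(M_\alpha)$, all of whose cones are in $\cJ_\alpha$, such that $T_\beta\preceq R_\alpha\preceq T_\alpha$ for all $\beta<\alpha$.
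\end{enumerate}
\end{lemma}

\begin{proof}
Start with $M_0$ and $T_0=\{\Omega\}\cup\Lambda$. Let $\alpha>0$ and $N=M_{<\alpha}$. The set of all cones in $N$ is $\alpha$-rich. [Why? Given $u$ and $F$, take $\beta<\alpha$ with $u\subseteq\beta+1$ and $F\subseteq M_\beta$. By (i) and (ii), all but finitely many cones of $T_\beta$ will do.] Let $\cJ=\cJ_\alpha$ if this is $\alpha$-rich, and otherwise let $\cJ$ be the set of all cones in $N$.

\emph{Diagonalize.} Write $\alpha$ and $N^-$ as increasing unions of finite sets $u_n$ and $F_n$. Recursively choose $C_n\in\cJ$ witnessing richness for $u_n$ and $F_n\cup\{\rt(C_m):m<n\}$. Then $R_\alpha=\{\Omega\}\cup\bigcup_nC_n$ belongs to $\bbT(N)$, we have $T_\beta\preceq R_\alpha$ for all $\beta<\alpha$, and
\begin{equation}\label{finite}
\text{each member of $N^-$ meets only finitely many members of $L(R_\alpha)$.}
\end{equation}

\emph{Prune.} By Lemma \ref{canon}, take a pruning $R$ of $R_\alpha$ on which $c_\alpha$ is canonical.

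\emph{Group.} Partition $L(R)$ into infinite sets $P_n$ ($n<\omega$), and let $\sigma_n=\bigcup P_n$. The $\sigma_n$ are pairwise disjoint open sets, and by \eqref{finite} none of them is in $N$. Put
\[
S(\sigma_n)=P_n,\qquad M_\alpha=N\cup\{\sigma_n:n<\omega\},\qquad T_\alpha=R\cup\{\sigma_n:n<\omega\}.
\]

We check $(*)$ for $\rho\not\supseteq\nu$ with at least one of them new. If $\nu=\sigma_n$, then either $\rho$ is another $\sigma_m$, and so is disjoint from $\nu$, or \eqref{finite} applies. If $\nu\in N^-$ and $\rho=\sigma_n$, then only finitely many members of $P_n$ meet $\nu$, by \eqref{finite}. None of them includes $\nu$, so each meets only finitely many members of $S(\nu)$. Hence the same is true of $\rho$.

So $M_\alpha$ is a frame. The tree $T_\alpha$ is regular, it refines $R_\alpha$, and $L(T_\alpha)=\{\sigma_n:n<\omega\}$. This gives (ii) and (iv), and (i) follows from \eqref{finite}. Clause (iii) holds because $T_\alpha$ has the same leaves as $R$, and fronts of $R$ are fronts of $T_\alpha$.
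\end{proof}

Note that $T_\beta\prec T_\alpha$ for $\beta<\alpha$, since by (ii) no path of $T_\beta$ contains a path of $T_\alpha$.

\begin{definition}\label{thex}
Let $M=M_{<\omega_1}$, and define $\bfx$ by
\begin{align*}
&\cB=\{B\in\bbT(M):B\preceq T_\alpha\text{ for some }\alpha<\omega_1\},\qquad \cA_\Omega=\cB\cup\{\{\Omega\}\},\\
&\cA_\eta=\{B\in\CWT(M):\rt(B)=\eta\}\quad\text{for }\eta\in M^-,\\
&B\le_\bfx C\iff C\text{ refines }B,\text{ or }B\prec C\qquad(B,C\in\cB).
\end{align*}
\end{definition}

The set $\cB$ is $\preceq$-downward closed in $\bbT(M)$, so it contains the tails of its members. Any two of its members have a common refinement in $\cB$, namely a tail of some $T_\alpha$.

\begin{lemma}\label{system}
$\bfx$ is a system, and countable subsets of $\cB$ have upper bounds.
\end{lemma}

\begin{proof}
Let $B\in\cB$. For $\nu\ne\Omega$, condition $(\dagger)_\nu$ follows from $(*)$. For $(\dagger)_\Omega$, given a finite $F\subseteq M^-$, take $\alpha$ with $B\preceq T_\alpha$ and $F\subseteq M_\alpha$. All but finitely many cones of $T_\alpha$ refine $B$ and have a root disjoint from all members of $F$. Each such cone contains a member of $L(B)$. Thus $\cB\subseteq\CWT(M)$. The demands on the sets $\cA_\eta$ follow, as $\CWT(M)$ is closed under $B\mapsto B_{\ge\nu}$.

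By Lemma \ref{refine}(1), $\le_\bfx$ is a partial order contained in $\preceq$. Countably many members of $\cB$ are all $\preceq T_\alpha$ for some $\alpha$, and then $T_{\alpha+1}$ is an upper bound for them.

It remains to show that $B\le_\bfx C$ implies $B\le^*C$. Let $C'$ be a tail of $C$ refining $B$, and put $B'=B\cap C'$. By Lemma \ref{refine}(2), $B'$ is a pruning of $B$ and $B'\preceq C'$. So $B'\in\cB$, and therefore $B'\in\psb(B)$.

Let $Y$ be an almost front of $B'$, witnessed by $B''\in\seb(B')$. Obtain $C''$ from $C'$ by deleting all nodes above a member of $B'\setminus B''$. A node of $B''\setminus\{\Omega\}$ has the same successors in $C'$ as in $B'$, so it loses only finitely many. Any other node of $C''$ can lose only successors from the finite set $L(B')\setminus L(B'')$. Hence $C''\in\seb(C)$. Every branch of $C''$ contains a branch of $B''$, and so meets $Y$.
\end{proof}

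The clauses of niceness that remain will be read off from the next lemma.

\begin{lemma}\label{key}
If $B\in\cB$ and $c$ is a function on $\max(B)$, then some $C\in\cB$ refines $B$, satisfies $L(C)\cap B=\emptyset$, and has $c$ canonical on it. If $c$ has finite range, then $c$ is constant on $\max(C)$.
\end{lemma}

\begin{proof}
We may rename the colours and extend $c$ to a function $\Lambda\to\omega$. Take $\beta$ with $B\preceq T_\beta$ and $B\subseteq M_\beta$, and then $\alpha>\beta$ with $c_\alpha=c$. By Lemma \ref{chain}(ii) and (iii), any tail $C$ of $T_\alpha$ refining $B$ is as required. If $c$ has finite range, the witnessing front is finite, so it is $\{\Omega\}$ by Observation \ref{easy}(2).
\end{proof}

\begin{theorem}\label{nice}
CH implies that there is a nice system.
\end{theorem}

\begin{proof}
We show that $\bfx$ satisfies Definition \ref{defnice}.

\emph{Clause} (a). We have $T_0\in\cA_\Omega$, and $\{\eta\}\cup S(\eta)\in\cA_\eta$ for $\eta\in M^-$ by $(*)$. The rest is in Lemma \ref{system}.

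\emph{Clause} (c). Given $B$, take $C$ from Lemma \ref{key}, for any $c$. Then $L(B)\cap C$ is a front of $C$ lying strictly above $L(C)$, and Observation \ref{easy}(2) applies.

\emph{Clause} (d). Fullness holds by the definition of $\cA_\eta$. Given $B$ and $c$, take $C$ from Lemma \ref{key}. By Lemma \ref{refine}(2), the trees $B\cap C$ and $C$ witness largeness. When $c$ is two-valued, $B\cap C$ witnesses bigness.

For fatness, let $B'\in\seb(B)$, and apply Lemma \ref{key} to the characteristic function of $\max(B')$. The pruning $B\cap C$ shares a leaf with $B'$, so $\max(C)\subseteq B'$. As $B'$ is downward closed in $B$, the tree $C$ refines $B'$. Thus $B'\in\cB$ and $B\le_\bfx B'$. In particular, $\seb(B)\subseteq\cB$ for all $B\in\cB$.

\emph{Clause} (b). Let $Y\ne\{\Omega\}$ be a front, or just an almost front, of a member of $\cB$. For $Z\subseteq Y$ we have
\begin{equation}\label{DY}
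Z\in D_Y\iff Z\text{ meets every branch of some }B\in\cB.
\end{equation}
[Why? If $Z$ meets every branch of $B$, then $Y\cap B$ is a front of $B$ contained in $Z$. Conversely, suppose that $B\in\cB$, that $B',B''\in\seb(B)$, that $Y\cap B'\subseteq Z$, and that $Y$ meets every branch of $B''$. Then $Z$ meets every branch of $B'\cap B''$, which is in $\cB$.]

A witness in \eqref{DY} can be replaced by any refinement in $\cB$. Since common refinements exist and $Y$ is an antichain, $D_Y$ is a filter. Its members are infinite by Observation \ref{easy}(2).

Let $h$ be a function on $Y$. Take $B\in\cB$ all of whose branches meet $Y$, and give each leaf of $B$ the colour $h(y)$, where $y$ is the member of $Y$ on its branch. Lemma \ref{key} gives a refinement $C\in\cB$ on which this colouring is canonical, via some $W$. The set $Z=Y\cap C$ is a front of $C$ and belongs to $D_Y$.

If $h$ is two-valued, then it is constant on $Z$. So $D_Y$ is an ultrafilter.

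Suppose that $h$ is finite-to-one, and that $h(y)=h(y')$ for distinct $y,y'\in Z$. Take leaves of $C$ above $y$ and above $y'$. They lie above the same $w\in W$, and $w<y$ because $y$ and $y'$ are incompatible. By Observation \ref{easy}(2), infinitely many members of $Z$ lie above $w$. They all have the same value under $h$, a contradiction. So $h$ is one-to-one on $Z$, and $D_Y$ is a $Q$-point.
\end{proof}

\begin{theorem}\label{ultra}
$\diamondsuit_{\aleph_1}$ implies that there is an ultra system.
\end{theorem}

\begin{proof}
Since CH holds, we can list the countable families of open subsets of $\Omega$ as $\langle H_\xi:\xi<\omega_1\rangle$. For a set $\cI$ of such families, write $\cI|\alpha=\cI\cap\{H_\xi:\xi<\alpha\}$. By $\diamondsuit_{\aleph_1}$, choose the $\cJ_\alpha$ so that, for every $\cI$, we have $\cJ_\alpha=\cI|\alpha$ for stationarily many $\alpha$. The resulting system $\bfx$ is nice, and we show that it is good.

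Let $\cI$ be dense. Then $\cI$ is $\omega_1$-rich. [Why? Given $u$ and $F$, take $\beta$ above all members of $u$, and let $C\ge_\bfx T_\beta$ witness density. All but finitely many cones of $C$ refine $T_\gamma$ for every $\gamma\in u$. Add the roots of the exceptional cones to $F$, and apply the property of $C$.]

Each $\alpha<\omega_1$ gives rise to only countably many pairs $(u,F)$, and each cone is countable. Hence $\cI|\alpha$ is $\alpha$-rich for a club of $\alpha$. Given $B\in\cB$, say $B\preceq T_\beta$, choose $\alpha>\beta+1$ in this club with $\cJ_\alpha=\cI|\alpha$. By Lemma \ref{chain}(iv), $R_\alpha\in\cB$ and all its cones are in $\cI$. Finally $B\preceq T_\beta\prec T_{\beta+1}\preceq R_\alpha$, so $B\le_\bfx R_\alpha$.
\end{proof}

For completeness, we check directly that these ultrafilters have the property for which they were designed (compare \cite[3.10]{Sh}).

\begin{proposition}
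Let $\bfx$ be the system of Definition \ref{thex}, and let $Y\ne\{\Omega\}$ be an almost front of a member of $\cB$. Then no $P$-point is Rudin--Keisler below $D_Y$.
\end{proposition}

\begin{proof}
Let $h:Y\to\omega$ be such that $h(D_Y)$ is non-principal. Define the colouring, $C$ and $W$ as in the proof of clause (b) above; then $W\ne\{\Omega\}$. Let $k(w)$ be the colour of the leaves of $C$ above $w\in W$, so that $k$ is one-to-one. By Lemma \ref{key}, take $C'\in\cB$ refining $C$ with $L(C')\cap C=\emptyset$. The sets
\[
X_\varrho=\{k(w):w\in W,\ w>\varrho\}\qquad(\varrho\in L(C'))
\]
are pairwise disjoint.

Let $X\in h(D_Y)$. By \eqref{DY}, there is $E\in\cB$ refining $C'$ all of whose leaves have their colour in $X$. Each $\varrho$ in the infinite set $L(C')\cap E$ lies strictly below a member of the front $W\cap E$, and hence below infinitely many. So $X\cap X_\varrho$ is infinite for infinitely many $\varrho$. It follows that no $X_\varrho$ belongs to $h(D_Y)$, and that their complements have no pseudo-intersection in $h(D_Y)$.
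\end{proof}

\section{The printed definition of largeness}

The definition in \cite[2.15]{Sh} is our definition of \emph{large} with the additional demand $C=B'$. The following proposition, which was not used above, shows that this demand must be dropped.

\begin{proposition}\label{printed}
Suppose that a system has $\cB\ne\emptyset$ and satisfies clause {\rm(c)} of Definition \ref{defnice}. Then for every $B\in\cB$ there is a function on $\max(B)$ that is canonical on no member of $\psb(B)\cap\cB$.
\end{proposition}

\begin{proof}
Let $C$ be given by clause (c). For $\rho\in L(B)$, let $f(\rho)$ be the member of $L(C)$ below $\rho$ if there is one, and $\rt$ otherwise. Give each leaf of $B$ above $\rho$ the colour $f(\rho)$. Suppose that this colouring is canonical on $B'\in\psb(B)\cap\cB$. Then $f$ is constant on $L(B')$ if the witnessing front is $\{\rt\}$, and one-to-one on $L(B')$ otherwise.

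Take a common upper bound of $B'$ and $C$ in $\cB$. By the definition of $\le^*$ and Observation \ref{easy}(1), it has an exhaustive pruning $E$ all of whose branches meet both $L(B')$ and $L(C)$. Let $\rho\in L(B')$ and $\varrho\in L(C)$ lie on the same branch of $E$. Since $\varrho$ is below infinitely many members of the antichain $L(B)$, we cannot have $\rho\le\varrho$. So $\varrho<\rho$.

By Observation \ref{easy}(2), the set $L(C)\cap E$ is infinite, and each of its members is below infinitely many members of $L(B')$. Thus $f$ is neither constant nor one-to-one on $L(B')$, a contradiction.
\end{proof}

\end{document}
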